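\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rmk}[lemma]{Remark}

\def\tr{\operatorname{tr}}
\def\E{\mathbb{E}}
\def\N{\mathcal{N}}
\def\geff{g_{\operatorname{eff}}}
\numberwithin{equation}{section}

\begin{document}

\title{On the Wegner orbital model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peled, Schenker, Shamis and Sodin proved three theorems on random operators with a Gaussian matrix potential: localisation at strong disorder, a Wegner estimate, and a Minami estimate. We give a short self-contained proof of all three, in both symmetry classes and with the same dependence on all parameters. Everything is deduced from one fractional moment bound. To prove it, we rotate one row and column of the matrix into an independent copy and observe that the determinant is a trigonometric polynomial of degree two in the angle.
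\end{abstract}

\section{Statement of results}

This note concerns the operators which Wegner \cite{W1} proposed for a quantum particle with $N$ orbitals at each site of a disordered lattice. They act on $\psi:\mathbb{Z}^d\to\mathbb{C}^N$ by
\begin{equation}\label{eq:model}
(H\psi)(x)=V(x)\psi(x)+\sum_{y\sim x}W(x,y)\psi(y)~.
\end{equation}
Here $V(x)$ and $W(x,y)=W(y,x)^*$ are random $N\times N$ matrices, with no dependence between different sites and edges. Each $V(x)$ is Hermitian, with density proportional to
\begin{equation}\label{eq:density}
\exp\Big\{-\frac{\beta N}{4}\tr V^2\Big\}~.
\end{equation}
In the \emph{orthogonal case} $\beta=1$ and all matrices are real, so that $V(x)$ is a GOE matrix. In the \emph{unitary case} $\beta=2$, the matrices are complex, and $V(x)$ is a GUE matrix.

The three theorems below are Theorems 1--3 of Peled, Schenker, Shamis and Sodin \cite{PSSS}, with numerical values in place of their absolute constants. Each holds in both cases. The contribution of this note is the proof, which uses no result from \cite{PSSS} or from its companion paper \cite{APSSS}.

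\paragraph{Strong disorder localisation}
For a finite set $\Lambda\subset\mathbb{Z}^d$, write $H_\Lambda$ for the restriction of $H$ to $\Lambda$, and $(H_\Lambda-\lambda)^{-1}(x,y)$ for the $N\times N$ blocks of its resolvent.

\begin{thm}\label{thm:loc}
Let $H$ be given by \eqref{eq:model}, and let $0<s<1$. Put
\[
\geff=\sup_{x\sim y}\big\{\E\|W(x,y)\|_{\operatorname{op}}^s\big\}^{1/s}~,\qquad
q=\frac{48\,d\,(\geff\sqrt N)^s}{1-s}~.
\]
If $q<1$, then for all finite $\Lambda\subset\mathbb{Z}^d$, $x,y\in\Lambda$, $\lambda\in\mathbb{R}$ and $v\in\mathbb{C}^N$,
\begin{equation}\label{eq:decay}
\E\|(H_\Lambda-\lambda)^{-1}(x,y)\,v\|^s\le\frac{48\,N^{s/2}}{1-s}\;q^{\|x-y\|_1}\,\|v\|^s~.
\end{equation}
\end{thm}

Thus the resolvent decays exponentially once the hopping is smaller than a constant times $N^{-1/2}$. For the block Anderson and Wegner orbital models in $d\ge3$, this is the predicted order of the localisation threshold; see the discussion in \cite{PSSS}.

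\paragraph{Wegner estimates}
Following \cite{PSSS}, a \emph{deformed block-Gaussian matrix} is a matrix
\begin{equation}\label{eq:block}
H=H_0+\bigoplus_{j=1}^kV(j)~,
\end{equation}
where the $V(j)$ are independent GOE (respectively, GUE) matrices of sizes $N_j$, and $H_0$ is a fixed real symmetric (respectively, Hermitian) matrix. Once the hopping terms are fixed, $H_\Lambda$ is of this form. Let $\N(H,I)$ count the eigenvalues of $H$ in $I$.

\begin{thm}\label{thm:weg}
For every matrix \eqref{eq:block} and every interval $I\subset\mathbb{R}$,
\[
\E\,\N(H,I)\le24\sum_{j=1}^kN_j\,|I|~.
\]
\end{thm}

Wegner's original argument \cite{W3} averages over the diagonal entries alone, and gives $N_j^{3/2}$ in place of $N_j$. The unitary case of Theorem~\ref{thm:weg} was also obtained by Pchelin \cite{Pch}, by a saddle-point analysis of the correlation kernel of the deformed GUE.

\paragraph{Minami estimates}
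The last theorem is the block analogue of the bound of Minami \cite{Minami}. Write $(n)_m=n(n-1)\cdots(n-m+1)$, with $(n)_0=1$.

\begin{thm}\label{thm:min}
For every matrix \eqref{eq:block}, every interval $I\subset\mathbb{R}$ and every $m\ge1$,
\[
m!\;\mathbb{P}\{\N(H,I)\ge m\}\le\E\,\big(\N(H,I)\big)_m\le\Big(24\sum_{j=1}^kN_j\,|I|\Big)^m~.
\]
\end{thm}

Theorems~\ref{thm:weg} and \ref{thm:min} continue to serve as inputs in the theory of band matrices; see for instance Fan and Zou \cite{FZ}.

\paragraph{Relation to earlier proofs}
The proofs in \cite{PSSS} have two layers. The first consists of the single-block estimates of Aizenman, Peled, Schenker, Shamis and Sodin \cite{APSSS}, which rest on a Fourier-analytic bound for a ratio of Gaussian quadratic forms. The second, needed for Theorems~\ref{thm:weg} and \ref{thm:min}, is a triple integral formula expressing $\N(H,I)$ through counting functions of single blocks. Here the first layer is replaced by the elementary argument of Section~\ref{s:prop}. The second is not needed, since we work with the whole matrix throughout.

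The ingredients have the following sources. Rotating a Gaussian vector into an independent copy and factorising the resulting trigonometric polynomial is Kane's proof of his strong anticoncentration inequality \cite[Lemma~9]{Kane}. We apply it to the determinant, viewed as a function of one row and column. The idea of using just one row and column comes from \cite{APSSS}, as does the use of a random test vector (which is credited there to \cite{SST}). The induction by interlacing follows \cite{CGK,APSSS}. Recovering eigenvectors from fractional moments as $s\uparrow1$ is a standard device in localisation theory \cite[Chapter~7]{AW}. Finally, the deduction of Theorem~\ref{thm:loc} is the fractional moment argument \cite{AM} used in \cite{PSSS}, with an induction in place of the sum over paths.

\section{Proof of the theorems}

From now on, scalars are real in the orthogonal case and complex in the unitary case. For a finite-dimensional inner product space $E$, let $\mathcal{G}(E,N)$ be the law \eqref{eq:density} on the Hermitian operators on $E$; we do not require $\dim E=N$. With respect to the scalar product $\tr XY$, this is the isotropic Gaussian law with variance
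\begin{equation}\label{eq:var}
\frac{2}{\beta N}\ge\frac1N
\end{equation}
in each direction. In particular, its compression to a subspace $E'\subset E$ has law $\mathcal{G}(E',N)$. For an operator $H$ and a vector $v\ne0$, we denote by $H^v$ the compression of $H$ to $v^\perp$.

All three theorems follow from the next proposition, which is proved in Section~\ref{s:prop}.

\begin{prop}\label{p:main}
Let $A$ be a fixed Hermitian matrix, and let $P$ be the orthogonal projection onto a subspace $E$. Let $V$ have law $\mathcal{G}(E,N)$, extended by zero on $E^\perp$, and suppose that $H=A+V$ is almost surely invertible. Then, for every non-zero $v\in E$ and $0<s<1$,
\[
\E\big[\,\|PH^{-1}v\|^s\;\big|\;H^v\big]\le\frac{24\,N^{s/2}}{1-s}\,\|v\|^s~.
\]
\end{prop}

We shall prove Theorems~\ref{thm:weg} and \ref{thm:min} for a slightly larger class of matrices. Fix $N_1,\dots,N_k$. Call a matrix $H=H_0+\bigoplus_jV(j)$ on $E_1\oplus\dots\oplus E_k$ \emph{admissible} if $H_0$ is fixed and Hermitian, the $V(j)$ are independent with laws $\mathcal{G}(E_j,N_j)$, and $0\le\dim E_j\le N_j$. If $H$ is admissible and $0\neq v\in E_j$, then $H^v$ is admissible, with $E_j\cap v^\perp$ in place of $E_j$.

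\begin{rmk}\label{r:generic}
Let $H$ be admissible and let $\lambda\in\mathbb{R}$. Almost surely, $H-\lambda$ is invertible and the spectrum of $H$ is simple. Indeed, $\det(H-\lambda)$ and the discriminant of the characteristic polynomial of $H$ are polynomials in the entries of the $V(j)$. Neither vanishes identically, as one sees by taking $\bigoplus_jV(j)=t\operatorname{diag}(1,2,3,\dots)$ with $t$ large.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Put $G_\Lambda=(H_\Lambda-\lambda)^{-1}$ and $K=24N^{s/2}/(1-s)$, so that $q=2dK\geff^s$. Condition on everything except $V(x)$, and apply Proposition~\ref{p:main} to $H_\Lambda-\lambda$, with $E$ the block at $x$. This gives
\begin{equation}\label{eq:diag}
\E\|G_\Lambda(x,x)u\|^s\le K\,\E\|u\|^s
\end{equation}
whenever the random vector $u$ is a function of the variables other than $V(x)$ (and is real in the orthogonal case). We show by induction on $|\Lambda|$ that
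\begin{equation}\label{eq:ind}
\E\|G_\Lambda(x,y)v\|^s\le Kq^{\|x-y\|_1}\|v\|^s~,\qquad x,y\in\Lambda~.
\end{equation}
For $x=y$, and in particular for $|\Lambda|=1$, this is \eqref{eq:diag}. For $x\ne y$, the resolvent identity for removing the edges at $x$ reads
\[
G_\Lambda(x,y)v=-G_\Lambda(x,x)u~,\qquad
u=\sum_{x'\in\Lambda,\;x'\sim x}W(x,x')\,G_{\Lambda\setminus\{x\}}(x',y)\,v~.
\]
The vector $u$ does not involve $V(x)$, and $W(x,x')$ is independent of $G_{\Lambda\setminus\{x\}}$. By \eqref{eq:diag}, the subadditivity of $t\mapsto t^s$ and the induction hypothesis,
\[
\E\|G_\Lambda(x,y)v\|^s\le K\sum_{x'\sim x}\geff^s\,Kq^{\|x'-y\|_1}\|v\|^s\le Kq^{\|x-y\|_1}\|v\|^s~.
\]
The last step uses $q<1$ and $\|x'-y\|_1\ge\|x-y\|_1-1$. This proves \eqref{eq:ind}, and hence \eqref{eq:decay}. The extra factor $2$ in \eqref{eq:decay} allows us to split a complex $v$ into its real and imaginary parts in the orthogonal case.
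\end{proof}

In the next two proofs $H$ is admissible and $P_j$ is the orthogonal projection onto $E_j$. By monotonicity in $I$, we may assume that $I$ is bounded and open.

\begin{proof}[Proof of Theorem~\ref{thm:weg}]
Let $\lambda_a$ be the eigenvalues of $H$, and $\psi_a$ the corresponding unit eigenvectors. Fix $j$ with $E_j\ne\{0\}$ and a non-zero $v\in E_j$, and set
\[
S_j(v)=\sum_{a:\,\lambda_a\in I}\|P_j\psi_a\|\,|\psi_a^*v|~.
\]
The spectrum is almost surely simple, so for $\lambda$ near $\lambda_a$
\[
P_j(H-\lambda)^{-1}v=\frac{\psi_a^*v}{\lambda_a-\lambda}\,P_j\psi_a+O(1)~.
\]
For fixed $\delta>0$ we have $(1-s)\int_{-\delta}^{\delta}|t|^{-s}dt=2\delta^{1-s}\to2$ as $s\uparrow1$. Integrating over disjoint neighbourhoods of the eigenvalues in $I$, and using $\|w+w'\|^s\ge\|w\|^s-\|w'\|^s$, we obtain
\begin{equation}\label{eq:poles}
2S_j(v)\le\liminf_{s\uparrow1}\;(1-s)\int_I\|P_j(H-\lambda)^{-1}v\|^s\,d\lambda~.
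\end{equation}
Take expectations. By the Fatou lemma and Proposition~\ref{p:main}, applied to $H-\lambda$ with the other blocks held fixed,
\begin{equation}\label{eq:fixedv}
\E\,S_j(v)\le12\sqrt{N_j}\,\|v\|\,|I|~.
\end{equation}

Now average \eqref{eq:fixedv} over a standard Gaussian vector $v\in E_j$, independent of $H$ and normalised by $\E_v\,vv^*=P_j$. We have
\begin{equation}\label{eq:gauss}
\E_v\|v\|\le\sqrt{N_j}~,\qquad\E_v|\psi_a^*v|\ge\tfrac12\|P_j\psi_a\|~,
\end{equation}
since $\psi_a^*v$ is a centred real or complex Gaussian variable of variance $\|P_j\psi_a\|^2$ (the exact constants in the second bound are $\sqrt{2/\pi}$ and $\sqrt\pi/2$). Therefore
\[
\E\sum_{a:\,\lambda_a\in I}\|P_j\psi_a\|^2\le24\,N_j\,|I|~.
\]
Sum over $j$ and use $\sum_j\|P_j\psi_a\|^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The first inequality is Markov's. For the second, put $L=24\sum_jN_j|I|$. We prove by induction on $m$ that $\E(\N(H,I))_m\le L^m$ for all admissible $H$, the case $m=0$ being trivial.

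For $m\ge1$, write $(\N(H,I))_m=\Phi\,\N(H,I)$, where $\Phi=\prod_{\ell=1}^{m-1}(\N(H,I)-\ell)_+$. Fix a non-zero $v\in E_j$. Cauchy interlacing gives $\N(H,I)-1\le\N(H^v,I)$, whence
\[
\Phi\le F:=\big(\N(H^v,I)\big)_{m-1}~.
\]
As $H^v$ is admissible, $\E F\le L^{m-1}$. Multiply \eqref{eq:poles} by $F$ before taking expectations. Since $F$ is a function of $H^v$ and the bound in Proposition~\ref{p:main} is conditional on $H^v$, we get, in place of \eqref{eq:fixedv},
\[
\E\,[\Phi\,S_j(v)]\le\E\,[F\,S_j(v)]\le12\sqrt{N_j}\,\|v\|\,|I|\,L^{m-1}~.
\]
The weight $\Phi$ does not depend on $v$ or $j$. Averaging over $v$ by \eqref{eq:gauss} and summing over $j$ yields $\E\,[\Phi\,\N(H,I)]\le L^m$.
\end{proof}

\section{Proof of Proposition \ref{p:main}}\label{s:prop}

We need one fact about trigonometric polynomials. A dot denotes the derivative in $\theta$.

\begin{lemma}\label{l:trig}
If $D\not\equiv0$ is a trigonometric polynomial of degree at most two and $0<s<1$, then
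\[
\int_0^{2\pi}\Big|\frac{\dot D(\theta)}{D(\theta)}\Big|^s\frac{d\theta}{2\pi}\le\frac{6}{1-s}~.
\]
\end{lemma}

\begin{proof}
Factorise $D(\theta)=c\,e^{-2i\theta}\prod_{\ell=1}^r(e^{i\theta}-z_\ell)$, where $r\le4$ and $z_\ell=|z_\ell|e^{i\alpha_\ell}$. Then
\begin{equation}\label{eq:logder}
\Big|\frac{\dot D(\theta)}{D(\theta)}\Big|\le2+\sum_{\ell=1}^r\frac{1}{|e^{i\theta}-z_\ell|}\le2+\sum_{\ell=1}^r\frac{1}{|\sin(\theta-\alpha_\ell)|}~.
\end{equation}
Since $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$, the mean of $|\sin\theta|^{-s}$ over a period is at most $\int_0^1t^{-s}dt=1/(1-s)$. By subadditivity, the integral in the lemma is at most $2^s+4/(1-s)$.
\end{proof}

We turn to the proposition. Assume that $\|v\|=1$, and put $Q=1-vv^*$. On the space of Hermitian matrices $X$ with $X=PXP$, the map $X\mapsto QXQ$ is an orthogonal projection. Hence $R=V-QVQ$ is independent of $QVQ$, and is an isotropic Gaussian vector, with the variance \eqref{eq:var}, in
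\[
\mathcal{R}=\{X=X^*\;:\;X=PXP,\ QXQ=0\}~.
\]
Conditioning on $H^v$ amounts to fixing $QVQ$. We do so and absorb $QVQ$ into $A$. From now on $H=A+R$, and only $R$ is random.

Let $R'$ be an independent copy of $R$, and define
\[
H(\theta)=A+R\cos\theta+R'\sin\theta~,\qquad D(\theta)=\det H(\theta)~.
\]
In an orthonormal basis beginning with $v$, only the first row and the first column of $H(\theta)$ depend on $\theta$. Each term in the expansion of the determinant contains at most two of their entries. Thus $D$ is a trigonometric polynomial of degree at most two, and $D(0)\ne0$ almost surely.

By the rotation invariance of the Gaussian pair $(R,R')$, the pair $(H(\theta),\dot H(\theta))$ has the law of $(H,R')$ for every $\theta$. Since $\dot D/D=\tr\big(H(\theta)^{-1}\dot H(\theta)\big)$, Lemma~\ref{l:trig} gives
\begin{equation}\label{eq:upper}
\E\,|\tr(H^{-1}R')|^s=\E\int_0^{2\pi}\Big|\frac{\dot D(\theta)}{D(\theta)}\Big|^s\frac{d\theta}{2\pi}\le\frac{6}{1-s}~.
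\end{equation}

It remains to bound the left-hand side from below. The matrix
\[
M=PH^{-1}P-QPH^{-1}PQ
\]
belongs to $\mathcal{R}$, and satisfies $\tr(H^{-1}R')=\tr(MR')$ and $Mv=PH^{-1}v$. Consequently, given $H$, the variable $\tr(H^{-1}R')$ is a centred real Gaussian with variance
\[
\frac{2}{\beta N}\tr M^2\ge\frac1N\|Mv\|^2=\frac1N\|PH^{-1}v\|^2~.
\]
The modulus of such a variable is at least its standard deviation with probability greater than $1/4$. Therefore
\begin{equation}\label{eq:lower}
\E\,|\tr(H^{-1}R')|^s\ge\tfrac14\,N^{-s/2}\,\E\|PH^{-1}v\|^s~.
\end{equation}
The proposition follows from \eqref{eq:upper} and \eqref{eq:lower}. \qed

\section{Concluding remarks}

\paragraph{The single-block tail bound}
The same argument recovers the fixed-vector estimate of \cite[Theorem~1]{APSSS}, in its conditional form. For $t\ge4$, \eqref{eq:logder} shows that $|\dot D/D|\ge t$ forces $|\sin(\theta-\alpha_\ell)|\le8/t$ for some $\ell$. This happens on at most a fraction $32/t$ of the circle. Using this bound in place of Lemma~\ref{l:trig}, we obtain
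\[
\mathbb{P}\big\{\|PH^{-1}v\|\ge t\sqrt N\,\|v\|\;\big|\;H^v\big\}\le\frac{128}{t}~,\qquad t>0~,
\]
the range $t<4$ being trivial.

\paragraph{Band matrices}
In \cite{PSSS}, the Wegner estimate is applied to bound the density of states of Gaussian band matrices. It is also inserted into a theorem of Schenker \cite{Sch1} to bound the localisation length in one dimension by a constant times $W^7$, where $W$ is the bandwidth \cite[Theorem~4]{PSSS}. Theorem~\ref{thm:weg} supplies exactly the input that these applications require, and we do not repeat the deductions. The optimal exponent $2$ has since been obtained by Drogin \cite{Dr} for a related class of block-tridiagonal matrices.

\end{document}
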